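\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\E}{\mathrm E_8}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\MW}{\operatorname{MW}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Severi problem for rational curves\\ on rational elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
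\maketitle

\begin{abstract}
We determine the irreducible components of the genus 0 Severi varieties of a very general rational elliptic surface, for multisections of every degree. Each Severi variety of positive dimension has exactly one component whose general member is primitive in the sense of the Mordell--Weil group. The other components are images of primitive ones under the fiberwise maps $P\mapsto nP+c$. This gives a formula for the number of components in terms of the $\E$ lattice, and shows what becomes of Testa's theorem on del Pezzo surfaces in degree zero. We also obtain the reducibility and transversality conjectures of Greer, Helfer and Sheridan.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $L$ be a line bundle on a smooth complex projective surface $S$.

\begin{defn}
The \emph{genus 0 Severi variety} $V(S,L)\subset|L|$ is the closure of the set of integral curves of geometric genus 0.
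\end{defn}

The Severi problem asks for its irreducible components. For $S=\P^2$ there is only one, and Harris \cite{harris} proved the same in every genus. Testa \cite{testa} showed that $V(S,L)$ is irreducible or empty when $S$ is a del Pezzo surface, provided in degree one that $S$ is general and $L\neq-K_S$.

The next case is that of a rational elliptic surface
\[
\pi\colon R\to\P^1,
\]
the blow up of the plane at the base points of a general pencil of cubics. Let $F=-K_R$ be the fiber class, and call $d=L\cdot F$ the \emph{degree} of $L$. A nonempty Severi variety of degree $d\geq1$ has dimension $d-1$. Greer, Helfer and Sheridan \cite{ghs} studied the case $d=2$. They conjectured that some of these Severi curves are reducible, and asked for the number of components \cite[Conjecture~1.2, Question~1.3]{ghs}.

We solve the problem for every $d$. The extra components come from the group law. The sections of $\pi$ form the lattice $\E$. For $n\geq1$ and $c\in\E$ there is a rational map
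\[
m_{n,c}\colon R\dashrightarrow R,\qquad P\mapsto nP+c,
\]
which carries components of Severi varieties to components of Severi varieties of the same degree. We call a component \emph{primitive} if it does not arise in this way with $n>1$. We call a class $L$ of degree $d\geq2$ \emph{admissible} if it is nef and either $L^2>0$ or $d=2$.

\begin{thm}\label{thm:main}
Let $R$ be a very general rational elliptic surface and $L$ a class of degree $d\geq2$. If $L$ is admissible, then $V(R,L)$ has exactly one primitive component. Otherwise it is empty.
\end{thm}

To count all components, let $w\in\E$ be the fiberwise sum of $L$ and put $\Delta=L^2+d^2$. Classes of degree $d$ correspond bijectively to triples $(d,w,\Delta)$ with $\Delta\equiv-|w|^2\pmod{2d}$. Such a class is nef if and only if
\[
\Delta+\min_{x\in w+d\E}|x|^2\geq2d^2 .
\]

\begin{thm}\label{thm:count}
For $R$ very general and $d\geq2$, the irreducible components of $V(R,L)$ are in bijection with the pairs $(n,c)$, where $n\geq1$ and $c\in\E/n\E$, for which
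\[
\Big(d,\ \frac{w-dc}{n},\ \frac{\Delta}{n^2}\Big)
\]
is the triple of an admissible class.
\end{thm}

\begin{cor}\label{cor:consequences}
If $L$ is admissible and $L^2+d^2$ is squarefree, then $V(R,L)$ is irreducible. In each degree $d\geq2$ there are irreducible Severi varieties with $L^2$ arbitrarily large, and there are Severi varieties with arbitrarily many components.
\end{cor}

The case $d=2$ proves the reducibility conjecture. Along the way we also prove \cite[Conjecture~6.6]{ghs}, a special case of which is due to Ulmer and Urz\'ua \cite{uu}.

\begin{thm}\label{thm:transverse}
Any two distinct sections of a very general rational elliptic surface meet transversely.
\end{thm}

We prove Theorem~\ref{thm:main} by induction on $d$. For $d=2$ we use the K3 double covers of \cite{ghs}, with the Torelli theorem and Eichler's criterion. For $d\geq3$ the base change has geometric genus $d-1\geq2$ and this argument is not available. We instead follow the plan of \cite{testa}: we break curves into pieces, and connect the broken curves through unibranch points of the space of stable maps.

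Two difficulties do not occur on del Pezzo surfaces. Limits may contain singular fibers with any multiplicity, and the pieces of a primitive curve need not be primitive. We treat both with an exchange lemma (Lemma~\ref{lem:exchange}). It passes from one boundary divisor to another without requiring the moduli space to be smooth, and it shows that the divisibilities of the old and new pieces are coprime. A descent then produces a primitive piece. What remains is a connectedness problem in $\E$.

Multiplication maps were applied to rational multisections by Bogomolov and Tschinkel \cite{bt}. The principle that generically finite maps create extra families of curves appears in \cite{dedieu} for K3 surfaces and in \cite{lt} for Fano varieties. Chains of nodal fibers appear in \cite{bl}. Pesatori \cite{pesatori} has studied the existence and dimensions of logarithmic Severi varieties on $R$. We do not treat curves of positive genus.

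Here is an example. Let $Z$ be the zero section. The class $2Z+4F$ has arithmetic genus 6 and triple $(2,0,16)$. Its Severi curve has 136 components. One is primitive, and the others are obtained by doubling the 135 pencils of conics on $R$, counted up to translation. For a bisection class of arithmetic genus $g$ with $w\notin2\E$, the components correspond to the odd $n$ such that $n^2$ is a proper divisor of $g+2$.

\section{Preliminaries}

We work over $\C$. Unless otherwise stated $R$ is very general. It has twelve nodal fibers, lying over a set $\Sigma\subset\P^1$. The letter $N$ denotes one of them.

\subsection{Divisor classes and the $\E$ lattice}\label{subsec:classes}

We identify sections with vectors of the positive definite lattice $\E$, whose form is written $\ip{\cdot}{\cdot}$. A dot denotes the intersection product. In an equation of divisor classes, sums are sums of divisors, and lattice sums such as $(s+\alpha)$ are put in parentheses. Congruences between sections are modulo $2\E$, and lines through sections are lines in $\E\otimes\mathbb R$.

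For sections $r,s$ we have $r\cdot s=\frac12|r-s|^2-1$. Every class of degree $d\geq1$ can be written $L=s_1+\dots+s_d+mF$ with $m\in\Z$. Then $\Delta=d\sum|s_i|^2-|w|^2+2dm$, and
\begin{equation}\label{eq:Ls}
L\cdot s=\frac d2\Big|s-\frac wd\Big|^2+\frac{\Delta}{2d}-d .
\end{equation}
The class $L$ is nef if and only if these numbers are all nonnegative. We call $L$ \emph{positive} if they are all positive. A section $s$ is \emph{minimal for $L$} if it minimizes $L\cdot s$.

We use the following facts about $\E$; see \cite{cs}. The Voronoi cell is defined by $\ip x\alpha\leq1$ for all roots $\alpha$. It lies in the unit ball, and meets the unit sphere in the halves of the vectors of norm 4. The shortest vectors in a nonzero class of $\E/2\E$ are either two opposite roots or eight orthogonal pairs of opposite vectors of norm 4.

A \emph{conic class} is a nef class $Q$ of degree 2 with $Q^2=0$. It defines a base point free pencil with eight singular members, each a union of two sections. By \eqref{eq:Ls}, a nef class of positive degree and square zero is a multiple of a conic class. A \emph{line class} $H$ is the pullback of a line under a birational morphism $R\to\P^2$.

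Let $B$ be a class of degree 2. Its \emph{center} is $w/2$. As in \cite{ghs}, it is \emph{Weierstrass} if $w\in2\E$ and \emph{ordinary} otherwise. By \eqref{eq:Ls} it is admissible if $B^2>0$. A \emph{decomposition} of $B$ is an expression $B=r+r'+mF$ with $m\geq0$. The sections $r,r'$ are symmetric about the center, and $\Delta=|r-r'|^2+4m$.

\begin{lem}\label{lem:bisection-classes}
\begin{enumerate}[(a)]
\item An ordinary class has a decomposition for each $m\geq0$ with $4m<\Delta$.
\item If a decomposition has $r\cdot r'\geq1$, then there are at least 8 with the same $m$. If $r\cdot r'\geq2$, there are at least 28.
\item An admissible class of degree 2 has decompositions with $r\cdot r'\geq1$. Call those among them with $|r-r'|$ least \emph{short}. Two sections from different short decompositions differ by a primitive vector.
\item If $Q$ is a conic class and $s\cdot Q\geq2$, then some component $r$ of a singular member of $|Q|$ has $r\cdot s\geq2$ and $r\not\equiv s$.
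\end{enumerate}
\end{lem}

\begin{proof}
By the count in \cite[Proposition~6.10]{ghs}, if $2k\equiv|w|^2\pmod 4$ and $w\notin2\E$, then $w+2\E$ contains $\sigma_3(k)-\sigma_3(k/2)$ pairs of opposite vectors of norm $2k>0$. In $2\E$, each positive norm that occurs does so for at least 120 pairs. This gives (a) and (b).

For (c), the vector $u=r-r'$ of a short decomposition has norm 4, 6 or 8, according as the least norm in $w+2\E$ is 4, 2 or 0. Nefness says exactly that $\Delta\geq|u|^2$. For two such vectors, $(u\pm u')/2$ are nonzero and their norms add up to $|u|^2$. So they have norm at most 6 and are primitive.

For (d), the sixteen components are $c\pm e_i$, where $c$ is the center and the $e_i$ are orthonormal. They are pairwise incongruent. If (d) fails, then seven singular members have $r\cdot s\leq1$ for both components. Hence $s\cdot Q=2$, and $s-c$ is a rational multiple of one $e_i$. But $|s-c|^2=3$ by \eqref{eq:Ls}.
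\end{proof}

\subsection{Decomposing classes of higher degree}

\begin{lem}\label{lem:minimal}
Let $L$ be admissible of degree $d\geq3$, and let $s$ be minimal for $L$. Then $(L-s)\cdot r\geq L\cdot s$ for every section $r$, unless $r$ is minimal for $L$ and $r\cdot s=1$. In that case $w/d$ is the center of the conic class $r+s$. Moreover $L-s$ is admissible.
\end{lem}

\begin{proof}
Translate so that $s=0$. Then $|w|\leq d$, and
\[
(L-s)\cdot r-L\cdot s=\tfrac{d-1}2|r|^2-\ip wr+1 .
\]
This integer exceeds $-1$ if $|r|^2\geq6$. If $|r|^2\leq4$, then $r\cdot s\leq1$ and the inequality follows from minimality, with the stated exception. In the exceptional case $r$ and $s$ are at distance 2, and both are within distance 1 of $w/d$, which is therefore their midpoint.

So $L-s$ is nef unless the exception occurs with $L\cdot s=0$. That would give $L^2=0$ by \eqref{eq:Ls}. Finally, suppose that $L=aQ+s$ with $Q$ a conic class and $a\geq2$. Then $q=Q\cdot s\geq1$, and some component $r$ of a singular conic has $L\cdot r\leq q/2<aq-1=L\cdot s$. This contradicts minimality.
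\end{proof}

Call an admissible class \emph{split} if it has degree at least 3 or is a sum of two sections. An admissible class that is not split is Weierstrass, has square at least 8, and has decompositions with $m=1$ and $r\neq r'$.

\begin{lem}\label{lem:conic}
An admissible class $L$ of degree at least 4 can be written $P+M$, where $P$ is a conic or line class, $M$ is split, and $P\cdot M>0$.
\end{lem}

\begin{proof}
For a suitable blow down to $\P^2$, the class $L$ is a nonnegative integral combination of
\[
H,\quad Q=H-E_1,\quad 2H-E_1-E_2,\quad A_j=3H-E_1-\dots-E_j\quad(3\leq j\leq9);
\]
see \cite{harbourne}. We first find $P$ with $M=L-P$ nef. This is clear unless only $A_6,A_7,A_8$ and $A_9=F$ occur. In that case the combination contains $A_6+A_j$ with $6\leq j\leq8$, or $A_7+2A_8$, or $2A_7$, or $4A_8$. Each of these remains nef after subtracting $Q$. Indeed, $A_6-Q$ is a section meeting $A_j$ once, $A_7+A_8-Q$ is a section meeting $A_8$ once, and $2A_7-Q$ and $4A_8-Q$ are conic classes.

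If $P=H$ and $M$ is not a multiple of $H$, choose $i$ with $M\cdot E_i>0$ and move $E_i$ from $P$ to $M$. If $M=aQ'$ for a conic class $Q'$ and $a\geq2$, take $Q'$ in place of $P$. Now $M$ is admissible.

Suppose that $M$ is not split, so that $P=(2,u,4)$ is a conic class. Choose a root $\alpha$ with $\ip u\alpha$ odd. The conic classes $P_\pm=(2,u\pm\alpha,4)$ satisfy $(P-P_\pm)^2=-2$ and $P_++P_-=2P+F$. For one sign we thus have $M\cdot(P-P_\pm)\geq-1$. Then $L-P_\pm$ is ordinary and has square at least $M^2-4>0$, so it is split. In all cases $P\cdot M>0$ by the Hodge index theorem.
\end{proof}

Now let $L$ have degree 3. A section $s$ is \emph{good} if $L-s$ is ordinary. A \emph{triple of level $m$} is an expression $L=s_1+s_2+s_3+mF$, with $m\in\Z$, in which some $s_i$ is good. Two triples are \emph{adjacent} if they share a good section.

\begin{lem}\label{lem:triples}
Let $L$ be admissible of degree 3.
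\begin{enumerate}[(a)]
\item The class $L$ is a sum of three sections. So is $L-F$, unless $L$ is a line class.
\item If $L$ is positive, then any two triples of positive level are joined by a sequence of adjacent triples of positive level.
\end{enumerate}
\end{lem}

\begin{proof}
Levels are bounded above. Starting from any triple, pass through adjacent triples without lowering the level until it is as large as possible. Let $T$ be the sum of the three resulting sections. An incongruent pair among them has difference of norm 2 or 4, since otherwise a different decomposition of its sum raises the level. If norm 4 occurs, then $T=Q+s$ for a conic class $Q$, and $s\cdot Q\leq1$ by Lemma~\ref{lem:bisection-classes}(d). This leaves five cases.
\[
\begin{array}{l|c|c|c}
T&T^2&k=\min_sT\cdot s&T^2-6k\\ \hline
\text{three disjoint sections}&-3&-1&3\\
2r+s,\quad r\cdot s=0&-5&-2&7\\
(s+\alpha)+(s-\alpha)+s=3s+2F&3&-1&9\\
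Q+s,\quad s\cdot Q=0&-1&-1&5\\
H&1&0&1
\end{array}
\]
The last column is unchanged by adding $F$. So $L=T+mF$ determines the case, then $m$, and then $T$. Each case contains an incongruent pair, so $T+jF$ is a sum of three sections for all $j\geq0$, by Lemma~\ref{lem:bisection-classes}(a). Since $k+m\geq0$, this proves (a).

For (b) it remains to connect the triples with sum $T$. In the first two cases there is only one. In the fourth they all contain the good section $s$. In the fifth they are $E_i+E_j+(H-E_i-E_j)$, with all members good. In the third case $m\geq2$, and for roots with $\ip\alpha\beta=-1$ the sections $s+\alpha$, $s+\beta$, $s-\alpha-\beta$ form a triple of level $m-1$. Any two roots are joined by a sequence of such pairs.
\end{proof}

\begin{lem}\label{lem:avoid}
Let $A$ be a sum of three sections with $A\cdot r\geq-1$ for all sections $r$, and let $A\cdot s\geq0$. Then $A=r_1+r_2+r_3$, where $s,r_1,r_2,r_3$ are distinct and not all collinear.
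\end{lem}

\begin{proof}
If $s$ occurs among the three sections, it meets another of them, and Lemma~\ref{lem:bisection-classes}(b) lets us replace this pair by one avoiding $s$. So we may assume that $s$ does not occur. If no two of the sections have positive intersection, they are distinct and form an equilateral triangle. Otherwise replace a pair with positive intersection by one lying off the line through $s$ and the third section. This is possible because a line meets a sphere in at most two points.
\end{proof}

\subsection{Moduli and transversality}\label{subsec:torelli}

Let $U\subset(\P^2)^8$ be the open set of points in general position. Each $u\in U$ gives a rational elliptic surface $R_u$ with irreducible fibers and a marking of its Picard group. Restricting sections to a smooth fiber $E$ gives a homomorphism $\varphi\colon\E\to E$.

We use the Torelli theorem for a del Pezzo surface with an anticanonical curve; see \cite{fm}. Modulo $\PGL_3$, the pairs $(u,E)$ are identified with the pairs $(E,\varphi)$ such that $\varphi$ kills no root. In the same way, pairs $(u,N)$ with an ordering of the branches at the node of $N$ are identified with the points of $\Hom(\E,\C^*)$ that kill no root. In particular they form an irreducible variety, which is \'etale over $U$.

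Let $\Lambda$ be a lattice and $v=nv_0\in\Lambda$, with $v_0$ primitive. In the universal family of the groups $\Hom(\Lambda,E)$, the hypersurface $\varphi(v)=0$ is smooth. Its irreducible components are distinguished by the order of $\varphi(v_0)$, since $\mathrm{SL}_2(\Z)$ is transitive on torsion points of given order. When $v=r-r'$, we call a point of $r\cap r'$ \emph{primitive} if this order is exactly $n$.

\begin{prop}\label{prop:sections}
Distinct sections $r,r'$ of $R$ meet transversely and only on smooth fibers. If they meet, they have a primitive intersection point. By varying $u\in U$, any intersection point can be moved to a nodal fiber, arriving at a general point of a hypersurface $\varphi(v_0)=\zeta$ in $\Hom(\E,\C^*)$, where $\zeta$ is a root of unity.
\end{prop}

\begin{proof}
On smooth fibers, the universal intersection of $r$ and $r'$ is the smooth hypersurface $\varphi(r-r')=0$. So it is generically \'etale over $U$. Meeting on a nodal fiber is a proper closed condition on $\Hom(\E,\C^*)$, hence on $u$.

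If $n=1$, all intersection points are primitive. If $n>1$, apply M\"obius inversion to the intersection numbers $e^2|v_0|^2/2-1$ for $e\mid n$. This gives $\frac12n^2|v_0|^2\prod_{p\mid n}(1-p^{-2})>0$ primitive points.

Finally, let $\zeta$ have the same order as $\varphi(v_0)$ at the given point. A general point of $\varphi(v_0)=\zeta$ kills no root, since otherwise $v_0$ would be a root killed at the given point. The order of $\varphi(v_0)$ is locally constant on the universal intersection, so this general point lies on the required component.
\end{proof}

This proves Theorem~\ref{thm:transverse}.

\section{Severi varieties}

\subsection{Deformations and tame maps}\label{subsec:tame}

From now on, a \emph{component} of degree $d\geq2$ means an irreducible component of some $V(R,L)$. All stable maps have genus 0. For a stable map $\nu$ to $R$, we call an irreducible curve in its domain \emph{horizontal} if it dominates $\P^1$, and \emph{vertical} otherwise.

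We recall some standard facts, valid on any rational elliptic surface \cite[II.1--II.3]{kollar}. A birational map $\P^1\to R$ of degree $d\geq1$ moves in a family of dimension at least $d-1$, modulo reparametrization. At a general point, the tangent space of the family injects into the sections of the normal sheaf modulo torsion \cite{ac}, and the normal sheaf has degree $d-2$. So the family has dimension exactly $d-1$. For $d\geq2$ its general member is a free immersion. It avoids any given finite set, and its branches are transverse to any given curve. In particular it is unramified over $\Sigma$. Its class is nef, and is admissible by adjunction.

\begin{defn}
A stable map of positive degree is \emph{tame} if it is unramified, its horizontal curves are unramified over $\Sigma$, and every leaf of its dual tree is horizontal.
\end{defn}

At a node, unramified means that the two branches are transverse. So the vertical curves of a tame map form \emph{chains}: copies of the normalization of a fiber $N$, joined end to end over the node of $N$.

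\begin{lem}\label{lem:tame}
At a tame map, the universal space of stable maps is smooth over $U$. The map is a limit of curves from a unique component.
\end{lem}

\begin{proof}
The normal bundle is $\omega\otimes\nu^*\O(F)$. Its $H^1$ is dual to $H^0(\nu^*\O(-F))=0$. Nearby maps are unramified, so they are determined up to finitely many choices by their horizontal curves. A general one moves in $d-1$ dimensions, so it has only one horizontal curve. It has no vertical leaf, because $\nu$ has none. Thus it is an immersion of $\P^1$, and hence birational onto its image.
\end{proof}

We say that this component \emph{contains} the map. If a subtree of a tame map is itself tame, we may smooth it and keep the other curves attached, by transversality. The result is contained in the same component.

\begin{lem}\label{lem:no-tails}
In a stable limit of maps $\P^1\to R$, no entirely vertical subtree is attached to a horizontal curve at a point where that curve is unramified over $\P^1$.
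\end{lem}

\begin{proof}
Take a one-parameter smoothing and contract the subtree. Near the resulting point, the family is a bidisc with coordinates the parameter and a coordinate on $\P^1$. The map gives a rational section of the pullback of $R$ to this bidisc, which is a smooth threefold. Its closure $D$ is a Cartier divisor of degree one on the fibers. These are integral of arithmetic genus one, so the direct image of $\O(D)$ is invertible and commutes with base change. The section defining $D$ vanishes along no curve in the bidisc, hence nowhere. So $D$ contains no fiber. The map is then constant on the subtree, contrary to stability.
\end{proof}

\subsection{Multiplication maps}\label{subsec:mult}

Let $\nu\colon C\simeq\P^1\to R$ be birational onto its image, with $f=\pi\nu$ unramified over $\Sigma$. Let $X\to C$ be the base change of $R$, and $\sigma$ its tautological section. The homomorphism
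\[
\pi_1(C\smallsetminus f^{-1}\Sigma)\to\pi_1(\P^1\smallsetminus\Sigma)
\]
is surjective, since its image defines an intermediate cover of $\P^1$ that is unramified everywhere. Hence a division point of a section of $R$ that is defined over $C$ is already defined over $\P^1$. So $\MW(X)$ and $\MW(X)/\E$ are torsion free.

For $d\geq2$, the \emph{divisibility} of $C$ is the largest $n$ such that $\sigma=n\sigma'+c$ with $\sigma'\in\MW(X)$ and $c\in\E$. Here $c$ is unique modulo $n\E$, and it determines $\sigma'$. The existence of $\sigma'$ is a question about a finite covering of $C\smallsetminus f^{-1}\Sigma$. So $n$ and $c$ are constant on a dense open subset of each component, and we may speak of the divisibility of a component.

The map $m_{n,c}$ is a quasi-finite morphism away from the nodes of the fibers. By the projection formula, it acts linearly on the classes of curves avoiding these nodes. It sends a section $s$ to $(ns+c)$, and $F$ to $n^2F$. So it acts by
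\begin{equation}\label{eq:mult}
(d,w,\Delta)\mapsto(d,\ nw+dc,\ n^2\Delta).
\end{equation}
The images of the curves in a component of degree $d$ move in $d-1$ dimensions. So they have degree $d$ and form a component. We conclude the following.

\begin{lem}\label{lem:root}
A component is primitive if and only if it has divisibility one. A component of divisibility $n$ is $m_{n,c}(V')$, where $V'$ is primitive, $c$ is unique modulo $n\E$, and $V'$ is determined by $c$.
\end{lem}

We call the class of $V'$, defined up to translation, the \emph{root class} of the component.

\begin{lem}\label{lem:specialize}
Let $\nu$ be a stable limit of curves in a component of divisibility $n$. Assume that its horizontal curves are birational onto their images and unramified over $\Sigma$.
\begin{enumerate}[(a)]
\item The integer $n$ divides the divisibility of each horizontal curve of degree at least 2, and the difference of any two sections occurring in $\nu$.
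\item If the vertical part has class $\mu F$, then $n^2\mid\mu$.
\item If two sections are joined at a primitive intersection point, then $n=1$.
\item If a horizontal curve is attached to a curve mapping with degree one onto $N$, then $n=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Lift the degeneration to $V'$, and let $\nu'$ be the limit. The horizontal curves of $\nu$ are the images of those of $\nu'$. This gives (a), and (b) follows by comparing classes. In (c) the corresponding sections of $\nu'$ meet over the same point, since a smooth fiber contains no rational curve. Thus $\varphi((r-r')/n)=0$ there, and $n=1$. In (d), the map $m_{n,c}$ is a quasi-finite morphism near the attaching point of $\nu'$, and has degree $n$ on $N$. So the adjacent vertical curve of $\nu$ has degree divisible by $n$.
\end{proof}

\subsection{The universal Severi variety}

\begin{prop}\label{prop:descent}
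Let $\mathcal V$ be an irreducible component of a universal Severi variety of degree $d\geq2$ that dominates $U$. Then the general fiber of $\mathcal V\to U$ is irreducible.
\end{prop}

\begin{proof}
A general point of a divisor in the complement of $U$ gives a weak del Pezzo surface. So the smooth family of rational elliptic surfaces extends to an open set $U'\subset(\P^2)^8$ whose complement has codimension at least 2. Thus $U'$ is simply connected. Replace $\mathcal V$ by the normalization of its closure in the relative Chow variety over $U'$, and let $\mathcal V\to Y\to U'$ be the Stein factorization. By purity of the branch locus, it suffices to show that $Y\to U'$ is unramified in codimension one. For this we show that $\mathcal V\to U'$ is smooth at a general point $z$ of any divisor that dominates a divisor of $U'$.

Let $u$ be the image of $z$. The cycle $z$ is supported on rational curves and moves in $d-1$ dimensions on $R_u$. So its horizontal part is a general member $\nu_0\colon\P^1\to R_u$ of a family of birational maps of degree $d$. The cover $f_0=\pi\nu_0$ is unramified over the singular fibers. Hence the base changes $X$ form a smooth family near $(u,f_0)$ in $U'\times\mathrm{Mor}_d(\P^1,\P^1)$.

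By normality, the map to $\Mb_0(\P^1,d)$ is defined at $z$. Pass to parametrized curves near $z$. The tautological section of a general nearby curve has a class $v$, which at $(u,f_0)$ is the class of the section $\sigma_0$ given by $\nu_0$ plus a vertical divisor. The Hodge locus of $v$ is defined by $p_g(X)=d-1$ equations.

For fixed $u$, vertical divisors deform with $f$. Also $h^0(\O(\sigma_0))=1$ and $h^1(\O(\sigma_0))=0$. So the fiber over $u$ of the Hodge locus is the deformation space of $\nu_0$. This is smooth of dimension $d+2$, which is codimension $d-1$. The Hodge locus is therefore smooth over $U'$. The normal germ of parametrized curves at $z$ has the same dimension, and maps to it quasi-finitely and generically injectively. So the two germs are isomorphic.
\end{proof}

Thus each component $V$ on $R$ is the full fiber of a universal component, and we may vary $R$ when comparing components. In particular, a family of tame maps that is irreducible over $U$ lies in a single component.

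\section{Bisections}

Let $B=r+r'+mF$ be a decomposition. Adapting a term of \cite{ghs}, we define its \emph{telltales} as follows. If $m\geq1$, join $r$ and $r'$ by a chain of $m$ copies of any nodal fiber; here we require $r\neq r'$ if $m=1$. If $m=0$ and $r\cdot r'>0$, join them at a primitive intersection point. Telltales are tame, and the components containing them are primitive by Lemma~\ref{lem:specialize}.

\begin{thm}\label{thm:two}
An admissible class of degree 2 has exactly one primitive component. It contains every telltale of the class.
\end{thm}

\begin{proof}
A short decomposition gives a telltale, so a primitive component exists.

For a general curve in such a component, the base change $X$ is an elliptic K3 surface with irreducible fibers. The invariant lattice of its covering involution is the lattice $M$ spanned by the fiber and the sections pulled back from $R$. It is the sum of a hyperbolic plane and $\E(-2)$. By \cite[Corollary~1.13.3]{nikulin}, its orthogonal complement $T$ is the sum of two hyperbolic planes and $\E(-2)$. The family of all these double covers is connected. So we can mark them compatibly with $M$, with periods in a fixed connected component $\mathbb D$ of the period domain of $T$.

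Let $y$ be the image of the tautological section $\sigma$ in $H^2(X,\Z)/M=T^\vee$. It is primitive, because $\operatorname{NS}(X)/M=\MW(X)/\E$. The class of the bisection determines the projection of $\sigma$ to $M^\vee$. Hence it determines $y^2<0$ and the class of $y$ in $T^\vee/T$.

We apply Eichler's criterion \cite[Proposition~3.3]{eichler}. As $T$ contains two hyperbolic planes, primitive vectors of $T^\vee$ with the same norm and discriminant class are related by an isometry that preserves $\mathbb D$ and acts trivially on $T^\vee/T$. This isometry extends by the identity on $M$. So all primitive universal components in our class have period maps to the same irreducible variety
\[
(\mathbb D\cap y^\perp)/\Gamma,
\]
of dimension 9. Here $\Gamma$ is the group of isometries that preserve $\mathbb D$, fix $M$ pointwise and fix $\sigma$.

Suppose that two curves have the same period. The resulting Hodge isometry preserves the ample class given by the zero section plus three fibers. By the Torelli theorem it comes from an isomorphism of K3 surfaces, which commutes with the involutions and preserves $\sigma$. This descends to an isomorphism of the marked surfaces $R$ that identifies the bisections. So the period map is injective modulo $\PGL_3$.

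Each universal component has dimension $16+1-8=9$ modulo $\PGL_3$. Its period map is algebraic, and therefore dominant. By injectivity there is only one such component, and Proposition~\ref{prop:descent} concludes the proof.
\end{proof}

By a telltale of an arbitrary component $m_{n,c}(V')$ of degree 2, we mean the image of a telltale of $V'$. Its vertical part has multiplicity $n^2m$.

\section{Boundary divisors}

\subsection{Breaks}

Let $V$ be a component of degree $d$. Record with each general curve its map to $\P^1$, and let $\overline V$ be the normalization of the closure of the result in $|L|\times\Mb_0(\P^1,d)$.

\begin{defn}
A \emph{break} of $V$ is a prime divisor $\delta\subset\overline V$ at whose general point the horizontal part of the cycle is a sum of two distinct integral curves. These are the \emph{pieces} of $\delta$.
\end{defn}

The map to $\P^1$ then has one node, which we call the \emph{junction}. It lies over $\Sigma$ or over an intersection point of the pieces. Counting dimensions shows that the pieces are independent and general, each being a section or a general member of a component.

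By Lemma~\ref{lem:no-tails} there are two possibilities. In a \emph{nodal} break the pieces are joined transversely on a smooth fiber, and we put $\mu(\delta)=0$. In a \emph{vertical} break they are joined by a tree with image $\mu(\delta)N$, where $\mu(\delta)>0$. We call $\delta$ \emph{tame} if the stable map is tame. Nodal breaks are tame. A telltale with $r\neq r'$ is a break, and $m_{n,c}$ carries breaks to breaks.

\begin{lem}\label{lem:break}
Every component of degree $d\geq3$ has a break.
\end{lem}

\begin{proof}
Consider a complete curve in $\overline V$ whose general member is integral and passes through $d-2$ given general points. Its map to $\Mb_0(\P^1,d)$ is nonconstant, since Mordell--Weil groups are countable. The locus of maps with smooth domain is the affine variety $\mathrm{Mor}_d(\P^1,\P^1)/\PGL_2$. So some member has at least two horizontal curves. If their distinct images have degrees $d_i$, then $\sum(d_i-1)\geq d-2$. Hence there are exactly two images, each of multiplicity one. As the points vary, these members fill a divisor.
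\end{proof}

\subsection{Exchanging breaks}

\begin{lem}\label{lem:exchange}
Let $\delta$ be a break of $V$ with pieces $A,C$. Let $\delta'$ be a break of the component of $C$, with pieces $C',C''$ different from $A$. If both breaks are vertical, assume that they lie over different fibers. Choose $z\in\delta$ at which $A$ is general and $C$ has specialized to a general point of $\delta'$. Label the pieces so that the junction of $\delta$ specializes to a point of $C'$ or to the junction of $\delta'$.

Then $V$ has a break $\delta''$ with pieces $A^+,C''$, where $A^+$ specializes at $z$ to a curve with horizontal part $A+C'$. Moreover:
\begin{enumerate}[(a)]
\item We have $\mu(\delta'')\leq\mu(\delta')$.
\item Suppose that $\delta$ is vertical. Then $\mu(\delta'')=\mu(\delta')$, and the limit of $A^+$ has vertical multiplicity $\mu(\delta)$. If $\delta'$ is tame, so is $\delta''$. If $\delta$ is tame, then $A^+$ is primitive.
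\item If $V$ is primitive, then the divisibilities of $C$ and $A^+$ are coprime.
\end{enumerate}
\end{lem}

\begin{proof}
At $z$, the map to $\P^1$ has three horizontal curves. They form a chain, or are attached to one contracted curve. The locus where the node on $C''$ persists is locally given by one equation. So it contains a prime divisor $\delta''$ through $z$.

Consider the nearby points with three horizontal curves. These curves are distinct and move in $d-3$ dimensions. They determine the point up to finitely many choices, since each node lies over $\Sigma$ or over an intersection of two of them. So a general point of $\delta''$ has only two horizontal curves, and $\delta''$ is a break. Part (a) holds by semicontinuity.

For (b), the two junctions lie over different points. By Lemma~\ref{lem:no-tails}, the limits of $A^+$ and $C''$ have no vertical curves over the junction of $\delta'$. This gives the multiplicities. Next, the normalized closure of $V$ in the space of stable maps to $R$ is proper and birational over $\overline V$. So its fiber over $z$ is connected. On this fiber, the condition that the tree at a given junction be an unramified chain is open. It is also closed, since such chains are rigid. So if it holds for one stable map over $z$, it holds for all. This gives the tameness of $\delta''$ and, by Lemma~\ref{lem:specialize}(d), the primitivity of $A^+$.

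For (c), suppose that a prime $p$ divides both divisibilities. The two translations $c$ agree modulo $p$, as one sees on $C'$. So we may assume that both are zero. On a general curve of $V$ near $z$, with the points over $\Sigma$ removed, consider the covering of $p$-division points of the tautological section. We show that it has a section, contradicting primitivity.

The curve consists of three regions, isotopic to $A,C',C''$ with small discs removed, and one or two necks. Over each of the three regions the covering has a unique section, by \S\ref{subsec:mult}. Since $\overline V$ is normal, the general curves near $z$ form a connected family, over which all this is topologically locally trivial. Suppose that there are two necks. The sections extend over the neck between $C'$ and $C''$, as one sees near $\delta$. They extend over the other neck, as one sees near $\delta''$.

If there is one neck $W$, then $\delta$ is nodal. Near $\delta$ we have $W=W_1\cup W_2$, glued along a vanishing circle. The sections on $C'$ and $C''$ extend to one section over $W_1$, and the section on $A$ extends over $W_2$. On the circle they differ by some $p$-torsion point $\eta\in E[p]$. The neck lies over a disc containing at most one point of $\Sigma$. Let $G\subset E[p]$ be the invariants of the local monodromy, which acts trivially on $E[p]/G$. Modulo $G$, the section over $W_1$ therefore extends to all of $W$. Near $\delta''$ we find a path in $W$ along which the section on $C'$ continues to the section on $A$. Hence $\eta\in G$. So the section over $W_1$ itself extends to $W$, and the same path shows that $\eta=0$.
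\end{proof}

We say that $\delta''$ is obtained by \emph{exchanging} $\delta$ with $\delta'$.

\subsection{Sliding a node onto a fiber}

\begin{lem}\label{lem:slide}
Suppose that $V$ contains a tame map consisting of one chain over $N$, a general member $B$ of a component of degree 2, and one or two sections. Assume that all horizontal curves are attached to the chain, with $B$ attached to the copy $N_0$. Let $r,r'$ be the pieces of a nodal break of the component of $B$, different from the sections attached to $N_0$. Assume one of the following.
\begin{enumerate}[(i)]
\item The chain has length at least 2, and $d=3$.
\item The chain has length one. Moreover $r,r'$ and the given sections are not all collinear, or two of them are disjoint.
\end{enumerate}
Then $V$ contains the tame map obtained by deleting $B$ and attaching $r$ and $r'$ to $N_0$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:sections}, we can move the node joining $r$ and $r'$ onto a nodal fiber of some $R_{u_0}$. By Proposition~\ref{prop:descent}, the triples $(u,N,B)$, with the branches of $N$ ordered, form an irreducible variety. So we can specialize the given map in such a way that $N$ becomes this fiber and $B$ becomes $r\cup r'$. The attaching point of $B$ tends to the node, which is the only point over $N$. We can also specialize the desired map to $(u_0,N)$.

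Both limits consist of the same chain and sections, with contracted trees on $N_0$ where attaching points collide. The stable maps of this form make up a connected set $K$. By (i) or (ii), all their leaves are horizontal, and at most three sections collide at any point. It suffices to show that the universal space $\mathcal M$ of stable maps is normal along $K$.

Consider a map near $K$ with $j$ horizontal curves. It has no vertical leaf. Its horizontal curves are birational onto their images, since equal sections can occur in $K$ only in case (i), at opposite ends of the chain.

If $j=1$, the domain is smooth. The map is obstructed only if its normal sheaf modulo torsion has negative degree. Such maps are isolated for fixed $u$, so they form a locus of dimension at most $\dim U$.

If $j\geq2$, the horizontal curves move in $d-j$ dimensions for fixed $u$. They determine the map up to finitely many choices, except for the one modulus of a contracted curve with four special points. That requires three horizontal curves to meet on $N$, which is a nontrivial condition. So these maps form a locus of dimension at most $\dim U+d-j$. For $j=2$, the map is tame when $u$ and the two curves are general.

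Thus $\mathcal M$ has the expected dimension $\dim U+d-1$ near $K$, so it is a local complete intersection. It is smooth in codimension one, and hence normal.
\end{proof}

\section{Trisections}

In this section $L$ is positive of degree 3, and $V\subset V(R,L)$ is a primitive component. We denote a break by its pieces $(s,B)$, a section and a bisection. We call it \emph{standard} if it is tame, $B$ is primitive, and $L-s$ is not a conic class. When exchanging a vertical break with a telltale, we always place the chain of the telltale over a different fiber.

\subsection{Existence of a standard break}

\begin{prop}\label{prop:standard}
The component $V$ has a standard break.
\end{prop}

\begin{proof}
Suppose not. Call a bisection piece \emph{large} if its root class has a decomposition with $r\neq r'$ and $m>0$. It then has such a decomposition with $m\in\{1,2\}$. The other root classes are the conic classes and the classes $2c+2F$ with $c$ a section. A piece is large if it specializes to two distinct sections and a nonzero vertical part.

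\medskip\noindent\emph{Step 1: a vertical break of multiplicity $\mu$ yields two large pieces whose divisibilities are coprime and have squares dividing $\mu$.}
Let the break be $(s,B)$, where $B$ has divisibility $n$. Exchange it with telltales of two different short decompositions avoiding $s$. The new pieces are large, and the squares of their divisibilities divide $\mu$, by Lemmas~\ref{lem:exchange}(b) and~\ref{lem:specialize}(b). A common prime factor would divide a difference of sections from the two telltales. This difference is $n$ times a primitive vector. So the prime would divide $n$, contrary to Lemma~\ref{lem:exchange}(c).

\medskip\noindent\emph{Step 2: no nodal break has a conic root class.}
Suppose that $(s,B)$ is one. After translation, $B=m_{n,0}(Q)$ for a general conic $Q$. One conic of the pencil passes through each point. So, as $R$ varies, the break is parametrized birationally by a component $O$ of $\{P:nP\in s\}$.

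This locus is the hypersurface $\varphi(v)=0$ of \S\ref{subsec:torelli} for $v=(-s,n)\in\E\oplus\Z$. Write $v=n_0v_0$ with $v_0$ primitive. Then $\varphi(v_0)$ has order exactly $n_0$ on $O$. Otherwise $\varphi(v/p)=0$ for some prime $p$, the break is the image of a tame map under $m_{p,0}$, and $V$ is not primitive.

Choose a singular conic whose image $r+r'$ does not contain $s$, with $r\cdot s>0$. Every primitive point of $r\cap s$ comes from a point of $O$ on this conic. Exchange at such a point. By Lemma~\ref{lem:specialize}(c), we get a nodal break with a primitive piece of class $r+s$. It is not standard, so this piece is a conic.

We may therefore assume that $n=1$. Then $s\cdot Q=L\cdot s+1\geq2$. By Lemma~\ref{lem:bisection-classes}(d), we can repeat the construction with $r\cdot s\geq2$. This gives a standard break, a contradiction.

\medskip\noindent\emph{Step 3: some break has a large piece.}
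A break exists by Lemma~\ref{lem:break}. If no piece is large, then by Steps 1 and 2 all root classes have the form $2c+2F$. So all bisection pieces are Weierstrass. After one exchange, if necessary, we have a break $(s,B)$ with odd divisibility. Exchange it with a short telltale whose sections are incongruent to $s$. The new piece is ordinary, a contradiction.

\medskip\noindent\emph{Step 4: if $(s,B)$ is a break and $B$ is large of divisibility $n$, then $B$ has a telltale with distinct sections different from $s$, and with multiplicity $n^2$ or $2n^2$.}
By Lemma~\ref{lem:bisection-classes}(b), this can fail only if the root class is $r_0+r_0'+F$, with $r_0\cdot r_0'=0$ and $s$ the image of $r_0$. In that case exchange with a short telltale, which is nodal. Its sections differ from $s$ by $n$ times a root. So the new piece has divisibility both dividing $n$ and coprime to $n$, and is primitive. It is not a conic. Indeed, if $(s,B)$ is vertical, the new piece is large. If $(s,B)$ is nodal, then $B\cdot s>0$ forces $n>1$, so the difference has norm at least 8. We have found a standard break, a contradiction.

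\medskip\noindent\emph{Step 5: there is a tame vertical break.}
Choose a break $(s,B)$ with $B$ large and of least divisibility $n$. Exchange it with the telltale of Step 4. If the new break is nodal, then so was the old one, and the new piece has a limit with vertical multiplicity $n^2$ or $2n^2$. This piece is large, and its divisibility divides $n$ and is coprime to $n$. The new break would then be standard.

So the new break is vertical, of multiplicity at most $2n^2$. Step 1 gives large pieces with divisibilities satisfying $(n_1n_2)^2\leq2n^2$. By minimality, $n=1$. Since $(s,B)$ is not standard, it is vertical. The new break is then tame, by Lemma~\ref{lem:exchange}(b).

\medskip\noindent\emph{Step 6: conclusion.}
Choose a tame vertical break $(s,B)$ with $B$ of least divisibility $n$. Then $n>1$. If the root class is split, exchange with a nodal telltale avoiding $s$. By Lemma~\ref{lem:exchange}(b), the result is standard.

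Otherwise $B$ has telltales of multiplicity $n^2$ with sections $c\pm nv$, where $v$ is any vector of a certain positive norm. By averaging over the Weyl group, we can choose $v$ with $\ip{s-c}v^2\leq\frac18|s-c|^2|v|^2$. Then
\[
|s-c\mp nv|^2\geq\tfrac78n^2|v|^2\geq7 .
\]
Exchanging gives a vertical break of multiplicity $n^2$. Its bisection is primitive and has $\Delta\geq12$, so the short telltales of this bisection are tame and vertical. Step 1 now gives two tame vertical breaks whose divisibilities are coprime and divide $n$. One of these is smaller than $n$, which is a contradiction.
\end{proof}

\subsection{Connecting the standard breaks}

A \emph{star} is a tame map consisting of one copy of $N$ with distinct sections attached to it. For given sections, stars form an irreducible family over $U$, by \S\ref{subsec:torelli}. So they lie in a single component.

\begin{lem}\label{lem:good-leaf}
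The component $V$ has a standard break $(s,B)$ with $s$ good.
\end{lem}

\begin{proof}
Let $(s,B)$ be standard, with $B=2c+mF$ Weierstrass. Suppose first that it is nodal. Choose a telltale avoiding $s$ whose chain has length at least 2. If $s\neq c$, take both sections equal to $c$. If $s=c$, then $m\geq4$ by positivity, and we take $c\pm\alpha$ for a root $\alpha$. Specialize $B$ to this telltale. Then $s$ is attached to the chain or to one of the two sections. In the second case, smooth that node and apply Lemma~\ref{lem:slide}(i).

So $V$ contains a chain of length at least 2 with three sections attached. One section of the telltale is attached to a different copy from $s$. Smooth the subtree joining $s$ to the other section. This gives a vertical standard break.

We may thus assume that $(s,B)$ is vertical. If $B$ is still Weierstrass, exchange with a short telltale whose sections are incongruent to $s$. The new break is standard by Lemma~\ref{lem:exchange}(b), and its bisection is ordinary.
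\end{proof}

\begin{lem}\label{lem:Vs-three}
For a good section $s$, all standard breaks $(s,B)$ of class $L$ belong to the same component $V_s$.
\end{lem}

\begin{proof}
Suppose that the chain has length $a\geq1$. As $B$ is ordinary, it has a nodal telltale whose sections $r,r'$ are not collinear with $s$. Apply Lemma~\ref{lem:slide}, and then smooth the subtree $r\cup N_0\cup r'$. This gives a standard break with the same section $s$ and with chain of length $a-1$. So it suffices to consider nodal breaks.

Fix a decomposition $L-s=r+r'+F$. If $r\cdot r'>0$, choose it with $s$ off the line through $r$ and $r'$. If $r\cdot r'=0$, then $s\neq r,r'$ because $L\cdot s>0$. In any nodal standard break, specialize $B$ to the telltale $r\cup N\cup r'$. Either $s$ is attached to $N$, or it is attached to $r$ or $r'$. In the latter case, smooth that node and apply Lemma~\ref{lem:slide}(ii). In both cases the component contains the star on $s,r,r'$.
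\end{proof}

\begin{thm}\label{thm:three}
A positive class of degree 3 has at most one primitive component.
\end{thm}

\begin{proof}
By the last two lemmas, every primitive component is $V_s$ for a good section $s$ belonging to a triple of positive level. Let $L=s+r+s'+mF$, with $m\geq1$ and with $s\neq s'$ both good. Then $r$ is incongruent to both. Take a chain of length $m$, attach $s$ and $r$ to its first copy, and attach $s'$ to its last. Smoothing the subtree joining $r$ to $s'$ gives a standard break with section $s$. Smoothing the subtree joining $r$ to $s$ gives one with section $s'$. So $V_s=V_{s'}$, and Lemma~\ref{lem:triples}(b) concludes the proof.
\end{proof}

\section{Multisections of higher degree}

Let $L$ be positive of degree $d\geq4$, and let $V\subset V(R,L)$ be a primitive component. We assume Theorem~\ref{thm:main} in degrees less than $d$. A \emph{standard} break now means a nodal break $(s,C)$ with $s$ a section and $C$ primitive.

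\subsection{Standard breaks}

\begin{prop}\label{prop:standard-high}
The component $V$ has a standard break.
\end{prop}

\begin{proof}
We first describe some nodal breaks of a primitive component of degree less than $d$. In degree at least 4, Lemma~\ref{lem:conic} gives a nodal break whose pieces are primitive and split. In degree 3, Lemmas~\ref{lem:triples}(a) and~\ref{lem:avoid} write the class as a sum of three distinct sections, avoiding any given section. By nefness each meets another, so we can join them in a row at two primitive points. Smoothing either node gives a nodal break with a primitive split bisection. In both cases the curves constructed lie in the given component, by Lemma~\ref{lem:specialize} and uniqueness. Applying $m_{n,c}$ gives corresponding breaks of every component of these degrees.

Now take a break of $V$ with pieces $A,C$. If both are bisections, exchange with a short telltale. So we may assume that $C$ has degree at least 3. Let $n$ be its divisibility. We claim that we can exchange with one of the breaks above so that $C'$ has degree at least 2.

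This is automatic if $\deg C\geq4$. If $\deg C=3$, specialize $C$ to the row of three sections, chosen different from $A$. For at least one of the two nodes, the limit of the attaching point lies on the two sections meeting there and is not the other node. The possible attaching points are finite in number on the row. Since the row is a smooth point of the space of stable maps, the locus of attaching points maps openly to that space. So we can smooth the chosen node and keep the attaching point on the resulting bisection. This proves the claim.

The curve $C'$ has divisibility $n$. By Lemmas~\ref{lem:specialize}(a) and~\ref{lem:exchange}(c), the new piece $A^+$ is primitive. The new break is nodal, and its other piece is a section or has split root class. As long as this other piece is not a section, exchange with one of its nodal breaks described above, or with a nodal telltale. Its degree drops, and the first piece stays primitive.
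\end{proof}

\begin{prop}\label{prop:Vs-high}
For a section $s$, all standard breaks $(s,C)$ of class $L$ belong to the same component $V_s$.
\end{prop}

\begin{proof}
Let $d=4$. If $L-s$ is a line class, then the lines with a marked point on $s$ form an irreducible family. Otherwise, use Lemmas~\ref{lem:triples}(a) and~\ref{lem:avoid} to fix an expression $L-s-F=r_1+r_2+r_3$, with $s,r_1,r_2,r_3$ distinct and not all collinear. Specialize $C$ to the star on the $r_i$. If $s$ is attached to some $r_i$, smooth that node and apply Lemma~\ref{lem:slide}(ii). In every case the component contains the star on $s,r_1,r_2,r_3$.

Let $d\geq5$, and fix $L-s=P+M$ as in Lemma~\ref{lem:conic}. Specialize $C$ to a general nodal union of a curve $D\in|P|$ and a primitive curve $C'\in|M|$. Then $s$ is attached to $C'$ or to $D$.

In the first case, smooth $s\cup C'$. We obtain a general primitive curve of class $L-P$, with a member of $|P|$ attached at a marked point. By induction these maps form an irreducible family.

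The maps in the second case also form an irreducible family. To see this, fix a general $C'$. If $P$ is a line class, they are parametrized birationally by $s\times C'$. If $P$ is a conic class, they are parametrized by the fiber product of $s$ and $C'$ over the pencil. This is an ample divisor in $s\times C'$, hence connected. It is smooth, because $C'$ is transverse to the conics over the branch points of $s$.

If both cases occur, then $s$ meets $C'$. Both families then have in their closure a map in which $s,C',D$ are attached to one contracted curve over a point of $s\cap C'$. The bundle $\nu^*T_R$ is globally generated on each curve of this map other than $s$, and $H^1(s,T_R)=0$. So $H^1(\nu^*T_R)=0$, and the two families lie in the same component.
\end{proof}

\subsection{Moving the section}

\begin{prop}\label{prop:move}
We have $V=V_s$ for every section $s$ that is minimal for $L$.
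\end{prop}

\begin{proof}
Let $\mathcal S$ be the nonempty set of sections $s$ with $V=V_s$. Call $(s,s')$ a \emph{pair} if $s\in\mathcal S$, the class $M=L-s-s'$ is admissible, and $s'\cdot M>0$. Call it \emph{balanced} if also $s\cdot M>0$. Below, $C$ is a general primitive curve of class $M$. We make four observations.
\begin{enumerate}[(1)]
\item If $s\in\mathcal S$ and $s'$ is minimal for $L-s$, then $(s,s')$ is a pair, by Lemma~\ref{lem:minimal}.
\item If $(s,s')$ is balanced, then $s'\in\mathcal S$. Indeed, attach $s$ and $s'$ to $C$ at different points, and smooth either node. If $s=s'$, there are enough points because $s\cdot M=L\cdot s+2$.
\item Let $(s,s')$ be a pair with $s\cdot s'>0$. Let $s+s'=r+r'$ as divisor classes, with $r\cdot M>0$ and $r'\cdot M>0$. Then $(r,r')$ is a balanced pair. Indeed, attach $C$ to $s'$, and attach $s$ to $s'$ at a primitive point. This map lies in $V_s$. Smooth $s\cup s'$, and exchange with a telltale $r\cup r'$. This puts one of $r,r'$ in $\mathcal S$, and (2) applies.
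\item Every pair can be replaced by a balanced pair with the same $M$ and the same $|s-s'|$. Indeed, if $s\cdot M=0$, then $s\cdot s'=L\cdot s+1\geq2$. So $s+s'$ is a sum of two sections in at least 28 ways. At most 16 sections are orthogonal to $M$: there are 16 if $M$ is a conic class, and otherwise they are pairwise disjoint by the Hodge index theorem. So (3) applies.
\end{enumerate}

For any pair we have $M^2\leq L^2$. Choose a balanced pair with $M^2$ maximal and, subject to this, with $u=s-s'$ shortest. Since $M^2=(L-s)^2-2(L-s)\cdot s'-1$, observations (1) and (4) show that $s'$ is minimal for $L-s$. By symmetry, $s$ is minimal for $L-s'$. So for every root $\alpha$,
\begin{equation}\label{eq:mutual}
L\cdot(s+\alpha)-L\cdot s\geq\ip\alpha u+1,\qquad
L\cdot(s'-\alpha)-L\cdot s'\geq\ip\alpha u+1 .
\end{equation}
By \eqref{eq:Ls}, the left sides add up to $2d+d\ip\alpha u$. Hence
\[
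(d-2)\ip\alpha u\geq2-2d .
\]
This gives $\ip\alpha u\geq-2$, unless $d=4$, $\ip\alpha u=-3$ and equality holds in \eqref{eq:mutual}. In that case $s'-\alpha$ is also minimal for $L-s$, and $|u+\alpha|<|u|$, contrary to our choice. So $u/2$ lies in the Voronoi cell, and $|u|^2\leq4$.

If $|u|^2\leq2$, label the pair so that $L\cdot s\leq L\cdot s'$. If $|u|^2=4$, then $s+s'$ is a conic class. Each of its sixteen components $r$ has $r\cdot M=r\cdot L>0$. So by (3) we may assume that $s$ minimizes $L\cdot r$ among them. In either case $L\cdot(s+\alpha)\geq L\cdot s$ for all roots $\alpha$. This follows from \eqref{eq:mutual} when $\ip\alpha u\geq-1$. When $\ip\alpha u=-2$, the section $s+\alpha$ is $s'$ or one of the sixteen components. By the description of the Voronoi cell, $s\in\mathcal S$ is minimal for $L$.

It remains to reach the other minimal sections $r$. They satisfy $r\cdot s\leq1$. If one has $r\cdot s=1$, then by Lemma~\ref{lem:minimal} it is minimal for $L-s$, and the minimal sections for $L$ are the sixteen components of the conic class $r+s$. They lie in $\mathcal S$ by (1) and (3). Otherwise Lemma~\ref{lem:minimal} shows that each minimal $r\neq s$ is minimal for $L-s$. The pair $(s,r)$ is balanced, since $s\cdot M=L\cdot s+1$. So $r\in\mathcal S$.
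\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw in \S\ref{subsec:tame} that $V(R,L)$ is empty unless $L$ is admissible. For admissible $L$ we use induction on $d$, starting from Theorem~\ref{thm:two}.

Let $d\geq3$, and let $s$ be minimal for $L$. Then $L-s$ is admissible and $(L-s)\cdot s>0$. Attach $s$ to a general primitive curve of class $L-s$. By Lemmas~\ref{lem:tame} and~\ref{lem:specialize}, this gives a primitive component.

If $L\cdot s=0$, contract $s$ to obtain a general del Pezzo surface $S$ of degree one. This identifies $V(R,L)$ with a Severi variety of $S$ in a class other than $-K_S$, which is irreducible by Testa's theorem \cite{testa}. Otherwise $L$ is positive. Uniqueness then follows from Theorem~\ref{thm:three} if $d=3$, and from Proposition~\ref{prop:move} if $d\geq4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
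Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:root} and \eqref{eq:mult}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:consequences}]
If $\Delta$ is squarefree, only $n=1$ occurs. Take $w$ to be a root and $\Delta=2p$, where $p\equiv-1\pmod d$ is a large prime. This gives irreducible Severi varieties with $L^2$ arbitrarily large. On the other hand, the image of an admissible class under $m_{n,0}$ is admissible, and its Severi variety has a component of divisibility $n'$ for each divisor $n'$ of $n$.
\end{proof}

\end{document}
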